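\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{a4wide}

\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Sph{\mathbb S^{N-1}}
\def\PP{\mathcal P}
\def\LL{\mathcal L}
\def\DD{\mathcal D}
\def\MM{\mathcal M}
\def\vp{\varphi}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assumption}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{The optimal rate in the sharp interface limit\\ of a monostable equation in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study the hyperbolic rescaling, with parameter $\ep$, of a monostable reaction-diffusion equation in a periodic medium. We prove that the transition layers follow the motion by the minimal speed of pulsating fronts up to an error $O(\sqrt\ep)$. The dimension and the initial set are arbitrary, no KPP condition is imposed, and the limit Hamiltonian need not be convex. We then construct media showing that no exponent larger than $1/2$ is valid for this class, even for convex initial sets. The main tool is a family of fronts with purely exponential tails, whose dependence on the direction remains Lipschitz across the transition between pushed and pulled fronts.
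\end{abstract}

\section{Introduction}

This paper deals with the limit $\ep\to0$ in the problem
\[
(P^\ep)\quad\begin{cases}
\partial_tu^\ep=\ep\Delta u^\ep+\dfrac1\ep f\left(\dfrac x\ep,u^\ep\right)&\text{in }(0,\infty)\times\R^N,\\[6pt]
u^\ep(0,x)=g(x)&\text{in }\R^N,
\end{cases}
\]
where $g:\R^N\to[0,1]$ is measurable. One may think of $u^\ep$ as the density of an invading population, observed on scales much larger than those of its environment. Indeed $u^\ep(t,x)=u(t/\ep,x/\ep)$, where
\begin{equation}\label{eq}
\partial_tu=\Delta u+f(x,u).
\end{equation}
Our hypotheses on $f$ are those of Alfaro and Giletti \cite{AG}, and are in force throughout. We fix periods $L_1,\dots,L_N>0$ and write $\T=\R^N/\prod_iL_i\mathbb Z$.

\begin{assumption}[Periodic monostable nonlinearity]\label{hyp}
The function $f:\T\times[0,1]\to[0,\infty)$ is $C^{1,\alpha}$ in $(x,u)$ and $C^2$ in $u$. Moreover
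\begin{enumerate}[$(i)$]
\item $f(\cdot,0)\equiv f(\cdot,1)\equiv0$;
\item $\max_\T f(\cdot,u)>0$ for each $u\in(0,1)$;
\item for some $\rho\in(0,1/4)$, all the functions $f(x,\cdot)$ are nonincreasing on $(1-\rho,1]$.
\end{enumerate}
\end{assumption}

The KPP inequality $f(x,u)\le\partial_uf(x,0)u$ is not required, and both steady states may be degenerate. Weak Allee effects and Arrhenius kinetics are therefore included.

In each direction $n$, equation \eqref{eq} has pulsating fronts with a minimal speed $c^*(n)$. The main theorem of \cite{AG} concerns data supported in a smooth, bounded and convex set. It states that $u^\ep$ tends to $1$ inside, and to $0$ outside, an interface moving with normal velocity $c^*(n)$. It gives no rate. Our purpose is to find the rate, and to do so for all initial sets.

\medskip

We first review the literature. Under the KPP condition the limit follows from the homogenization of a viscous Hamilton-Jacobi equation \cite{MS,LS}, and solutions of \eqref{eq} with compactly supported data are located up to a bounded error in \cite{Sha}. Without this condition, Lin and Zlato\v s \cite{LZ} extended the theorem of \cite{AG} to nonsmooth convex sets, and treated general sets for ignition nonlinearities. They also deduced from \cite{CLM} that the limit Hamiltonian can be nonconvex. Guo, Hamel and Rossi \cite{GHR} consider unbounded initial supports for KPP, ignition and bistable equations, under a condition which amounts to convexity of the Hamiltonian. The results of \cite{LZ,GHR} are qualitative. Algebraic rates were obtained by Zhang and Zlato\v s \cite{ZZ} for ignition reactions in random media.

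For periodic Hamilton-Jacobi equations, the general rate is $\ep^{1/3}$ in the first order case \cite{CDI}. In the viscous case, Qian, Sprekeler, Tran and Yu \cite{QSTY} obtained the optimal rate $\sqrt\ep$ from the Lipschitz dependence of the correctors on the slope. We follow this principle, with fronts as correctors. The obstacle is that fronts live on an unbounded cylinder, at one end of which the state $0$ is unstable. The minimal front may be pushed in some directions and pulled in others, and the form of its tail changes between the two. We therefore replace the minimal fronts by fronts of modified equations, whose tails are always pure exponentials.

\section{Some known results}\label{s:known}

\subsection{Pulsating fronts and spreading}

A pulsating front with direction $n\in\Sph$ and speed $c>0$ is a solution $U(x\cdot n-ct,x)$ of \eqref{eq}, where $U:\R\times\T\to(0,1)$ satisfies $U(-\infty,\cdot)=1$ and $U(+\infty,\cdot)=0$ uniformly. A nonlinearity is of \emph{ignition type} if it vanishes for $u\le\theta$, for some $\theta\in(0,1)$, and satisfies Assumption \ref{hyp} with $(ii)$ restricted to $u\in(\theta,1)$. Let $\chi_0$ be smooth and nondecreasing, zero exactly on $(-\infty,1]$, and equal to $1$ on $[2,\infty)$.

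\begin{theo}[Fronts and spreading, \cite{BH,Wei,AG2}]\label{th:known}
\leavevmode
\begin{enumerate}[$(i)$]
\item There is a continuous function $c^*:\Sph\to(0,\infty)$ such that fronts with direction $n$ and speed $c$ exist if and only if $c\ge c^*(n)$.
\item For an ignition nonlinearity there is, in each direction, a unique speed and a unique front up to shifts, and $\partial_zU<0$. The speed associated with $\chi_0(u/\theta)f(x,u)$ increases to $c^*(n)$ as $\theta\downarrow0$.
\item For each $\sigma\in(0,1)$ there are $R_\sigma,c>0$ such that the solution of \eqref{eq} with datum $\sigma\mathbf 1_{B_{R_\sigma}(y)}$ tends to $1$ as $t\to\infty$, uniformly in $y\in\R^N$ and $x\in B_{ct}(y)$.
\end{enumerate}
\end{theo}

We put $H(p)=|p|c^*(p/|p|)$, $H(0)=0$, $c_-=\min c^*$ and $c_+=\max c^*$.

\subsection{The linearized equation}

Let $r=\partial_uf(\cdot,0)\ge0$. For $\xi\in\R^N$, let $k(\xi)$ and $\vp_\xi>0$ be the principal eigenvalue and eigenfunction in
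\[
(\nabla-\xi)^2\vp_\xi+r\vp_\xi=k(\xi)\vp_\xi\quad\text{on }\T,\qquad \int_\T\log\vp_\xi=0 .
\]
Both are smooth in $\xi$, the latter with values in $C^{2,\alpha}(\T)$. Integration gives $k(\xi)\ge|\xi|^2$, with equality if $r\equiv0$ and strict inequality otherwise. Also $D^2k$ is positive definite. Indeed, if primes denote $\xi$-derivatives in a direction $e$, then $\psi=\log\vp_\xi$ satisfies
\[
\Delta\psi''+2(\nabla\psi-\xi)\cdot\nabla\psi''+2|\nabla\psi'-e|^2=k'',
\]
and the strong maximum principle forces $k''>0$.

Set $a(\xi)=\xi\cdot\nabla k(\xi)-k(\xi)$. The function $\lambda\mapsto a(\lambda n)$ is increasing on $[0,\infty)$ and has one zero $\lambda^*(n)$. If $r\not\equiv0$, then $\lambda^*$ is smooth and positive. If $r\equiv0$, then $\lambda^*\equiv0$. The quotient $k(\lambda n)/\lambda$ decreases for $\lambda<\lambda^*(n)$ and increases afterwards, and its infimum is at most $c^*(n)$ \cite{Wei,Ham}. There is thus a unique positive $\Lambda(n)\ge\lambda^*(n)$ with
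\[
k(\Lambda(n)n)=c^*(n)\Lambda(n),
\]
and $\Lambda$ is continuous. We call $n$ \emph{pushed} if $\Lambda(n)>\lambda^*(n)$, and \emph{pulled} otherwise. For $\lambda>0$,
\begin{equation}\label{kH}
\begin{cases}
k(\lambda n)\ge H(\lambda n)&\text{if $\lambda\ge\Lambda(n)$, or if $n$ is pulled},\\
k(\lambda n)<H(\lambda n)&\text{if }\lambda^*(n)\le\lambda<\Lambda(n).
\end{cases}
\end{equation}

\subsection{The limit motion}

Let $A\subset\R^N$ be closed and nonempty. Its \emph{arrival time} $T_A$ is the nonnegative Lipschitz viscosity solution of
\[
(P^0)\qquad H(\nabla T_A)=1\ \text{ in }\R^N\setminus A,\qquad T_A=0\ \text{ on }A.
\]
The sets $\{T_A\le t\}$ form the level set evolution of $A$ under $\partial_tw+H(\nabla w)=0$, that is, with normal velocity $c^*(n)$. This evolution preserves inclusions, and it moves a half-space with outer normal $n$ at speed $c^*(n)$. We use the following standard properties; see \cite{BSS,Sor,BE}.
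\begin{enumerate}[(T1)]
\item $H(\nabla T_A)\le1$ almost everywhere. For $t,s\ge0$, the set $\{T_A\le t+s\}$ lies between $\{T_A\le t\}+\overline B_{c_-s}$ and $\{T_A\le t\}+\overline B_{c_+s}$.
\item $T_{A/\ep}(x/\ep)=T_A(x)/\ep$, and $c_-|T_A-T_{A'}|$ is at most the Hausdorff distance between $A$ and $A'$.
\item If $A$ is compact and convex, then $T_A(x)\le t$ if and only if $p\cdot x\le\max_{y\in A}p\cdot y+tH(p)$ for all $p$.
\item If $H$ is Lipschitz, there is $C$ such that $T_A(x)$ is unchanged when $A$ is replaced by $A\cap\overline B_R(x)$ with $R\ge CT_A(x)$.
\end{enumerate}
We also need the usual one-sided form of the viscosity inequality.

\begin{lem}[First contact]\label{lem:contact}
Let $t>0$ and $T_A(y)\le t$. Let $F$ be $C^1$ near $(t,y)$, with $F(t,y)=0$ and $F\ge0$ at all nearby points such that $T_A(y')\le t'\le t$. Then $\partial_tF\le H(-\nabla F)$ at $(t,y)$.
\end{lem}

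\begin{proof}
Since $T_A$ has no local minimum outside $A$, the point $(t,y)$ is in the closure of $\{T_A(y')\le t'<t\}$. On this set, $F_\nu=F+|y'-y|^2+|t'-t|^2+\nu/(t-t')$ has local minimum points tending to $(t,y)$ as $\nu\downarrow0$. If $\partial_tF_\nu>0$ at such a point, the level set of $F_\nu$ through it is a graph touching $T_A$ from below, so $\partial_tF_\nu\le H(-\nabla F_\nu)$. This is trivial if $\partial_tF_\nu\le0$. The last term of $F_\nu$ increases with $t'$, and we let $\nu\to0$.
\end{proof}

\section{Main results}\label{s:main}

Our first theorem locates the time at which $u^\ep(\cdot,x)$ passes from $0$ to $1$. This formulation remains meaningful when the limit interface develops corners or changes its topology.

\begin{theo}[Convergence at rate $\sqrt\ep$]\label{th:main}
Let $f$ satisfy Assumption \ref{hyp}, and let $\sigma,\eta\in(0,1)$. There is $C=C(f,\sigma,\eta)$ such that the following holds for all $\ep>0$, all nonempty closed sets $A\subset\R^N$, and all $(t,x)\in(0,\infty)\times\R^N$.
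\begin{enumerate}[$(i)$]
\item If $g\ge\sigma$ on $A+B_{\ep R_\sigma}$, then
\[
t\ge T_A(x)+C\left(\ep+\sqrt{\ep T_A(x)}\right)\ \Longrightarrow\ u^\ep(t,x)\ge1-\eta .
\]
\item If $g=0$ outside $A$, then
\[
t\le T_A(x)-C\left(\ep+\sqrt{\ep T_A(x)}\right)\ \Longrightarrow\ u^\ep(t,x)\le\eta .
\]
\end{enumerate}
\end{theo}

\begin{cor}[Fixed initial data]\label{cor:main}
Let $\Omega_0$ be a nonempty bounded open set, let $g=0$ outside $\Omega_0$, and put $T=T_{\overline{\Omega}_0}$.
\begin{enumerate}[$(i)$]
\item If $g$ is continuous and positive in $\Omega_0$, then $u^\ep\to1$ locally uniformly in $\{t>T(x)\}$, and $u^\ep\to0$ locally uniformly in $\{t<T(x)\}$.
\item Suppose that $\Omega_0$ is Lipschitz and $\inf_{\Omega_0}g>0$. Given $\eta,t_1>0$, there is $C$ such that, for $\ep\le1$ and $t\le t_1$, we have $u^\ep\ge1-\eta$ where $T\le t-C\sqrt\ep$, and $u^\ep\le\eta$ where $T\ge t+C\sqrt\ep$.
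\item If in $(ii)$ the set $\Omega_0$ is convex, then for $C\sqrt\ep\le t\le t_1$ the layer $\{\eta<u^\ep(t,\cdot)<1-\eta\}$ lies within $O(\sqrt\ep)$ of the interface $\{T=t\}$.
\end{enumerate}
\end{cor}

To deduce this, use Theorem \ref{th:main} $(ii)$ with $A=\overline\Omega_0$, and Theorem \ref{th:main} $(i)$ with inner parallel sets of $\Omega_0$, together with (T2). The last item follows from (T1) and (T3). Item $(i)$ contains the theorem of \cite{AG}.

\begin{rem}[Data vanishing at the boundary]\rm
If $r\not\equiv0$, the condition $\inf_{\Omega_0}g>0$ can be weakened to $g\ge c\dist(\cdot,\partial\Omega_0)^m$ in $\Omega_0$, for any $m$. Indeed, the principal Dirichlet eigenvalue of $\Delta+r$ in a large ball is then positive, so small multiples of the eigenfunction give exponentially growing subsolutions. After a time $O(\ep|\log\ep|)$, the solution exceeds a fixed $\sigma>0$ at all points of $\Omega_0$ at distance at least $\sqrt\ep$ from the boundary, and Theorem \ref{th:main} applies.
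\end{rem}

The known corrections for compactly supported solutions of KPP equations are logarithmic, which might suggest an error $O(\ep|\log\ep|)$. This is false in general.

\begin{theo}[The exponent $1/2$ is optimal]\label{th:opt}
Let $N\ge2$ and $\vartheta>1/2$. There are a smooth $f=f(x_1,u)$ satisfying Assumption \ref{hyp}, a bounded convex open set $\Omega_0$, a time $t_0>0$ and a point $x_0$ with $T_{\overline\Omega_0}(x_0)\le t_0$, such that the solution with $g=\frac12\mathbf 1_{\Omega_0}$ satisfies
\[
u^\ep(t_0+\ep^\vartheta,x_0)\to0\quad\text{as }\ep\to0 .
\]
\end{theo}

The medium depends on $\vartheta$. We do not claim that a single medium produces an error of exact order $\sqrt\ep$.

\medskip

Section \ref{s:fronts} constructs the planar profiles, and Section \ref{s:glue} shows that bending them with curvature $1/R$ costs $O(1/R)$. In Sections \ref{s:below} and \ref{s:above} we let the bent profiles slide along the limit motion. Over a time $T$ the error is $O(R+T/R)$, and $R=\sqrt T$ gives Theorem \ref{th:main}. Theorem \ref{th:opt} is proved in Section \ref{s:opt}.

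By (T2) it suffices to prove Theorem \ref{th:main} for $\ep=1$. In Sections \ref{s:fronts}--\ref{s:above} we extend $f$ by zero for $u\notin[0,1]$, and $L_f$ is its Lipschitz constant in $u$.

\section{A Lipschitz family of steep fronts}\label{s:fronts}

Fix $\bar\lambda>\max\Lambda$ and let $\Xi=\{\lambda n:n\in\Sph,\ \Lambda(n)\le\lambda\le\bar\lambda\}$. Note that $a\ge0$ on $\Xi$. Constants in this section are uniform over $\Xi$. On the cylinder $\R\times\T$, with variables $(z,x)$ and full gradient $\nabla$, we use the operators
\[
D_\xi=\xi\partial_z+\nabla_x,\qquad \PP_\xi=D_\xi\cdot D_\xi+k(\xi)\partial_z .
\]
Under the substitution $z=\xi\cdot x-k(\xi)t$, the operator $\PP_\xi$ becomes $\Delta-\partial_t$, so parabolic estimates apply. In particular there is $Z_*$ such that, if $W\ge0$ solves $\PP_\xi W+b\cdot D_\xi W+qW=F$ for $|z-Z|<Z_*$, with bounded $b$ and $q$, then
\begin{equation}\label{harnack}
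\sup_{|z-Z|\le1}W\le C\Big(\inf_{|z-Z|\le1}W+\sup|F|\Big).
\end{equation}
This is the parabolic Harnack inequality. Indeed, by a lattice translation, any two points of the slab have lifts at bounded distance, with the first at least one time unit earlier than the second.

Let $w(z)=e^{-z}$ for $z\ge0$, and $w(z)=1+|z|$ for $z\le0$.

\begin{defi}[Regular families]\label{def:profile}
A \emph{profile of slope $\xi$} is a $C^2$ function $W:\R\times\T\to(0,1)$ with $W_z<0$ and $W(-\infty,\cdot)=1$ such that, for some $\gamma\in(0,\alpha]$ and every $Z$,
\begin{gather}
W=e^{-z}\vp_\xi v,\qquad |v-1|+|\nabla v|+|\nabla v_z|\le Ce^{-\gamma z}\quad\text{for }z\ge0,\label{tail}\\
|\nabla W_z|\le C|W_z|\le C^2e^{-z^+},\qquad |W_z|\ge c_Ze^{-z^+}\quad\text{for }z\ge-Z.\label{deriv}
\end{gather}
A family of profiles $(W_p)$ is \emph{regular} if these constants and the limit at $-\infty$ are uniform, and
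\begin{equation}\label{lip}
|W_p-W_{p'}|+|\nabla(W_p-W_{p'})|\le C|p-p'|\,w .
\end{equation}
\end{defi}

Let $\beta\ge0$ be smooth and positive exactly on $(1/2,3/4)$. We put $f_\mu(x,u)=f(x,u)+\mu\beta(u)$.

\begin{prop}[Steep fronts]\label{prop:fronts}
There are a Lipschitz function $\mu:\Xi\to[0,\infty)$ and a regular family $(U_\xi)_{\xi\in\Xi}$, with $U_\xi$ of slope $\xi$, such that
\begin{equation}\label{front}
\PP_\xi U_\xi+f_{\mu(\xi)}(x,U_\xi)=0 .
\end{equation}
If $n$ is pushed, then $\mu(\Lambda(n)n)=0$.
\end{prop}

For a fixed pushed direction, the fast decay of the minimal front was studied by Guo \cite{Guo}. What matters here is uniformity up to $|\xi|=\lambda^*(n)$.

\subsection{Construction of the fronts}

Define
\[
\LL_\xi v=\frac{(\PP_\xi+r)(e^{-z}\vp_\xi v)}{e^{-z}\vp_\xi}=\PP_\xi v+2\Big(\frac{\nabla_x\vp_\xi}{\vp_\xi}-\xi\Big)\cdot D_\xi v,
\qquad E_\gamma=e^{-\gamma z}\frac{\vp_{(1+\gamma)\xi}}{\vp_\xi}.
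\]
Then
\begin{equation}\label{Egamma}
\LL_\xi E_\gamma=\big(k((1+\gamma)\xi)-(1+\gamma)k(\xi)\big)E_\gamma .
\end{equation}
For $0<\gamma\le1$ the factor on the right is at least $\gamma a(\xi)+c\gamma^2>0$. Differentiation at $\gamma=0$ shows that $Y_0=z-\xi\cdot\nabla_\xi\log\vp_\xi$ satisfies $\LL_\xi Y_0=-a(\xi)\le0$.

\begin{lem}[Maximum principle in the tail]\label{lem:tail}
Let $0<\gamma\le1$ and $M>0$. If $v$ is bounded on $\{z\ge Z\}$ and $\LL_\xi v\ge-Me^{-\gamma z}$ wherever $v>0$, then
\[
\sup_{z\ge Z}v^+\le\max_{z=Z}v^++C_\gamma Me^{-\gamma Z}.
\]
\end{lem}

\begin{proof}
For $\nu>0$ the function $v+CME_\gamma-\nu Y_0$ attains its maximum. If $C$ is large, this cannot happen at an interior point where $v>0$. Let $\nu\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fronts}: existence and uniform bounds]
Let $\xi=\lambda n\in\Xi$, and let $c_\theta(\mu)$ be the speed in direction $n$ for the ignition nonlinearity $\chi_0(u/\theta)f+\mu\beta$. It is continuous in $\mu$, by compactness and uniqueness of ignition fronts, as in \cite[Section 3]{AG2}. Comparison with the planar front of $\mu\beta$ gives $c_\theta(\mu)\ge c\sqrt\mu$.

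If $n$ is pushed and $\lambda=\Lambda(n)$, take $\mu_\theta=0$, and let $\lambda_\theta$ be the largest root of $k(\lambda_\theta n)=c_\theta(0)\lambda_\theta$. It exists for small $\theta$ and tends to $\lambda$. In all other cases take $\lambda_\theta=\lambda$, and choose $\mu_\theta\in[0,C]$ with $c_\theta(\mu_\theta)=k(\xi)/\lambda$. This is possible because $c_\theta(0)\le c^*(n)\le k(\xi)/\lambda$. In both cases $\xi_\theta=\lambda_\theta n$ satisfies $a(\xi_\theta)\ge0$, and we have a front $U^\theta$ in the variable $z=\xi_\theta\cdot x-k(\xi_\theta)t$.

Let $\overline U=me^{-z}\vp_{\xi_\theta}(1-m'E_\alpha)$, where $m'>0$ is such that $m'E_\alpha\le1/2$ on $\{z\ge0\}$. Recall that $|f-ru|\le Cu^{1+\alpha}$. By \eqref{Egamma}, for a small fixed $m>0$ we have $\overline U\le1/2$ and $\PP_{\xi_\theta}\overline U+f(x,\overline U)<0$ on $\{z\ge0\}$. Shift $U^\theta$ so that $\max U^\theta(0,\cdot)$ is a fixed positive constant smaller than $\min\overline U(0,\cdot)$.

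We claim that $U^\theta\le\overline U$ on $\{z\ge0\}$. Choose $z_\theta>0$ with $U^\theta\le\theta$ for $z\ge z_\theta$. Let $s\ge0$ be minimal such that $U^\theta(\cdot+s,\cdot)\le\overline U$ for $0\le z\le z_\theta$. Beyond $z_\theta$ both functions tend to zero and $\PP_{\xi_\theta}\overline U<0=\PP_{\xi_\theta}U^\theta$, so the order holds there too. If $s>0$ there is an interior contact point, which is impossible. This proves the claim.

Along a sequence $\theta\to0$ we obtain a nonincreasing solution $U$ of \eqref{front}, with $\mu\in[0,C]$, the same normalization, and $U\le Ce^{-z}$. Its limit at $-\infty$ is a nonzero periodic steady state. Such a state is superharmonic, hence constant, hence equal to $1$. The triples $(\xi,\mu,U)$ with these properties form a compact set, so this limit is uniform by Dini's theorem. The strong maximum principle gives $U_z<0$.

The function $v=e^zU/\vp_\xi$ is bounded and satisfies $|\LL_\xi v|\le Ce^{-\alpha z}v$ on $\{z\ge0\}$. By Lemma \ref{lem:tail}, its values on $\{z\ge Z\}$ lie within $Ce^{-\alpha Z}\sup_{z\ge Z}v$ of its range on $\{z=Z\}$. By \eqref{harnack}, $\min_{z=Z}v\ge c\max_{z=Z}v\ge c'_Z$, with $c$ independent of $Z$. Fixing $Z$ large, we get a uniform positive lower bound on $v$.

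Next let $o(Z)$ be the oscillation of $v$ on $\{z\ge Z\}$. Apply \eqref{harnack} to $v-\inf_{z\ge Z}v$ and to $\sup_{z\ge Z}v-v$, and then Lemma \ref{lem:tail}. This gives
\[
o(Z+Z_*)\le(1-c)\,o(Z)+Ce^{-\alpha Z}.
\]
Hence $v$ converges exponentially fast to a constant, which becomes $1$ after a bounded shift of $U$. The function $\widetilde U=U-e^{-z}\vp_\xi$ satisfies
\[
(\PP_\xi+r)\widetilde U=rU-f_\mu(x,U),\qquad(\PP_\xi+r)\widetilde U_z=(r-\partial_uf_\mu(x,U))U_z .
\]
The right-hand sides have local $C^{\alpha/2}$ norms $O(e^{-(1+\alpha/2)z})$, so Schauder estimates give \eqref{tail}. Finally \eqref{deriv} follows from \eqref{tail}, \eqref{harnack} and Schauder estimates for the positive solution $-U_z$ of the linearized equation.
\end{proof}

\subsection{Dependence on the slope}

\begin{proof}[Proof of Proposition \ref{prop:fronts}: Lipschitz estimates]
Consider two triples $(\xi,\mu,U)$ and $(\xi',\mu',U')$ as above, with $\mu\ge\mu'$, and put $d=|\xi-\xi'|$. Fix $Z_1$ such that $U'>1-\rho$ for $z\le-Z_1$, and let $Z_2$ be a large constant. Let $s\in\R$ be minimal such that
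\[
W=U(\cdot-s,\cdot)-U'\ge0\quad\text{on }\{-Z_1\le z\le Z_2\}.
\]
The uniform bounds give $|s|\le C$, with $C$ independent of $Z_2$. The function $W$ vanishes at some point $P$ of this slab, and
\begin{equation}\label{diff}
\PP_\xi W+qW=-(\mu-\mu')\beta(U')+(\PP_{\xi'}-\PP_\xi)U',
\end{equation}
where $q$ is a difference quotient of $f_\mu$. The last term is $O(d|U'_z|)$ by \eqref{deriv}.

For $z\le-Z_1$ we have $q\le0$ and $\beta(U')=0$. Since $\PP_\xi|z|=-k(\xi)$ there, the maximum principle yields
\begin{equation}\label{back}
W^\pm\le\max_{z=-Z_1}W^\pm+Cd|z|\qquad(z\le-Z_1).
\end{equation}
For $z\ge Z_2$ put $y=e^sv(\cdot-s,\cdot)-v'$, so that $W=e^{-z}(\vp_\xi y+O(d))$. Subtracting the equations for $v$ and $v'$, and using \eqref{tail}, we find $|\LL_\xi y|\le Ce^{-\gamma z}(|y|+d)$. If $Z_2$ is fixed large enough, Lemma \ref{lem:tail} gives
\begin{equation}\label{ahead}
\sup_{z\ge Z_2}y^\pm\le2\max_{z=Z_2}y^\pm+d .
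\end{equation}
The estimates for the negative parts show that $W\ge-Cdw$ on the whole cylinder.

On a wider slab, $\widehat W=W+Cd$ is therefore nonnegative. In the variables $(t,x)$ it satisfies
\[
(\partial_t-\Delta+C)\widehat W\ge(\mu-\mu')\beta(U')-C'd,\qquad \widehat W(P)=Cd .
\]
Take a parabolic cylinder of height one and large fixed radius, whose top is centered at $P$. Its middle part contains a ball of fixed size on which $\beta(U')\ge c$. The representation by the Dirichlet Green function then gives $\mu-\mu'\le Cd$.

The right-hand side of \eqref{diff} is now $O(d)$, so \eqref{harnack} gives $W\le Cd$ for $-Z_1\le z\le Z_2$. By \eqref{back} and \eqref{ahead}, $|W|\le Cdw$ and $|y|\le Cd$. As $y\to e^s-1$ at $+\infty$, we get $|s|\le Cd$, and hence $|U-U'|\le Cdw$. Schauder estimates for \eqref{diff} with $s=0$ complete the proof of \eqref{lip}. The case $d=0$ shows that $\mu(\xi)$ and $U_\xi$ do not depend on the choices made, nor on $\bar\lambda$.
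\end{proof}

\subsection{Flattening the tail}

The $U_\xi$ are supersolutions of the original equation. We now show that a flatter tail can compensate for the term $\mu\beta$, and so produce a subsolution.

\begin{lem}[Flattened fronts]\label{lem:flat}
There are $b_0,c_0,Z_0>0$ and a regular family $W=W_{\xi,b}$, indexed by $\Xi\times[0,b_0]$, with the following properties. The slope of $W$ is $\zeta=(1-b)\xi$, and
\begin{align}
D_\zeta^2W+f(x,W)&\ge\min\{k(\zeta),(1-b)k(\xi)\}\,|W_z|+(c_0b-\mu(\xi))\beta(W),\label{flat1}\\
D_\zeta^2W+f(x,W)&\ge k(\zeta)|W_z|\qquad\text{for }z\ge Z_0.\label{flat2}
\end{align}
The first inequality is strict if $b>0$.
\end{lem}

\begin{proof}
Write $U=U_\xi$ and $D=D_\xi$, and let $\widetilde W(z,x)=U(z-bh(z,x),x)$ with $h$ to be chosen. Then
\begin{equation}\label{Qid}
\PP_\xi\widetilde W+f_{\mu(\xi)}(x,\widetilde W)=b|U_z|\,\mathcal Q[h],\qquad
\mathcal Q[h]=\PP_\xi h+2\frac{DU_z}{U_z}\cdot Dh+b\frac{U_{zz}}{|U_z|}|Dh|^2,
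\end{equation}
with the derivatives of $U$ evaluated at $(z-bh,x)$. The coefficients of $\mathcal Q$ are bounded. Where $z-bh\ge z/2\ge0$, they differ by $O(e^{-\gamma z/2})$ from those of $\LL_\xi h+b|Dh|^2$.

The function $Y_b=b^{-1}\log E_{-b}=z+b^{-1}\log(\vp_\zeta/\vp_\xi)$ is smooth in $b$ up to $b=0$. By \eqref{Egamma},
\[
\LL_\xi Y_b+b|DY_b|^2=-a_b,\qquad a_b=\frac{(1-b)k(\xi)-k(\zeta)}b=O(1).
\]
Put $h_1=\nu e^{Mz}$ and $h_2=Y_b+E_{\gamma/4}-Z$. For $M$ large, the linear part of $\mathcal Q[h_1]$ is at least $h_1$. For $Z_1$ large and $b$ small, \eqref{Egamma} gives
\begin{equation}\label{Qh2}
\mathcal Q[h_2]\ge-a_b+ce^{-\gamma z/4}\qquad\text{where $z\ge Z_1$ and $z-bh\ge z/2$}.
\end{equation}
Choose $Z$ so that $h_2\le-2$ near $z=Z_1$. Then choose $Z_2$ so that $h_2\ge3$ for $z\ge Z_2$, and $\nu>0$ so that $h_1,\partial_zh_1\le1$ for $z\le Z_2$. Let $G$ be smooth and convex, with $G(s)=s^+$ for $|s|\ge1$. Define
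\[
h=h_1\ \ (z\le Z_1),\qquad h=h_2+G(h_1-h_2)\ \ (Z_1\le z\le Z_2),\qquad h=h_2\ \ (z\ge Z_2).
\]
Then $h_z\le1$, and $z-bh\ge z/2$ for $z\ge Z_1$ if $b_0$ is small. In the middle region, the linear part of $\mathcal Q[h]$ is at least a convex combination of those of $\mathcal Q[h_1]$ and $\mathcal Q[h_2]$, and the quadratic parts are $O(b)$. For $z\le Z_1$ the quadratic part is $O(bh_1)$. After reducing $b_0$, the function $\mathcal Q[h]+a_b^+$ is thus positive, uniformly on bounded sets of $z$.

Since $|\widetilde W_z|=(1-bh_z)|U_z|\ge(1-b)|U_z|$, identity \eqref{Qid} gives
\[
D^2\widetilde W+f_{\mu(\xi)}(x,\widetilde W)\ge\Big(k(\xi)-\frac{ba_b^+}{1-b}\Big)|\widetilde W_z|+c_0b\,\beta(\widetilde W),
\]
strictly if $b>0$. For $z\ge Z_2$ we have $1-h_z=O(e^{-\gamma z/4})$. Thus \eqref{Qh2} allows us to replace $a_b^+$ by $a_b$ for large $z$, if $b_0$ is small. Now $k(\xi)-ba_b/(1-b)=k(\zeta)/(1-b)$, so
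\[
W(z,x)=\widetilde W\Big(\frac{z-bZ}{1-b},x\Big)
\]
satisfies \eqref{flat1} and \eqref{flat2}. For large $z$, it is $U$ evaluated at $z-\log(\vp_\zeta/\vp_\xi)-bE_{\gamma/4}(\frac{z-bZ}{1-b},x)$. Its slope and the regularity of the family therefore follow from Proposition \ref{prop:fronts}.
\end{proof}

\begin{cor}[Regularity of the decay rate]\label{cor:Lambda}
The functions $\Lambda$, $c^*$ and $H$ are Lipschitz.
\end{cor}

\begin{proof}
Let $\xi\in\Xi$ satisfy $(1-2b)\xi=\Lambda(n)n$ with $0<b\le b_0$. We claim that $\mu(\xi)\ge c_0b$. Suppose not. Since $c^*(n)\le k(\zeta)/|\zeta|\le k(\xi)/|\xi|$, inequality \eqref{flat1} shows that $W_{\xi,b}(|\zeta|z,x)$, with $z=x\cdot n-c^*(n)t$, is a strict subsolution of \eqref{eq}. The function $U_{\Lambda(n)n}(\Lambda(n)z-s,x)$ is a supersolution, and it decays more slowly. Choose $Z$ such that the subsolution exceeds $1-\rho$ for $z\le-Z$. For the least $s$ such that the two are ordered on $\{z\ge-Z\}$, they touch at a finite point. By Assumption \ref{hyp} $(iii)$ and the maximum principle, they are ordered for $z\le-Z$ as well. This contradicts strictness.

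Hence $\mu(\lambda n)\ge c(\lambda-\Lambda(n))$ when $\lambda-\Lambda(n)\ge0$ is small. Let $n,n'$ be close, with $\Lambda(n')>\Lambda(n)$. If $n'$ is pulled, then $\Lambda(n')-\Lambda(n)\le\lambda^*(n')-\lambda^*(n)$. If it is pushed, then
\[
c(\Lambda(n')-\Lambda(n))\le\mu(\Lambda(n')n)-\mu(\Lambda(n')n')\le C|n-n'| .
\]
So $\Lambda$ is Lipschitz, and so is $c^*(n)=k(\Lambda(n)n)/\Lambda(n)$.
\end{proof}

\section{Bending the planar profiles}\label{s:glue}

We first explain how to change the slope of a profile. If $W$ has slope $\zeta$ and $\xi$ lies in a bounded set, put
\[
W^\xi(z,x)=W(S,x),\qquad S=z+\log(\vp_\zeta/\vp_\xi)(x).
\]
This is a profile of slope $\xi$, and
\begin{equation}\label{slope}
\big[\PP_\xi W^\xi+f(\cdot,W^\xi)\big](z,x)=\big[\PP_\zeta W+f(\cdot,W)\big](S,x)+O\big(|\xi-\zeta|\,e^{-\gamma z^+}|W^\xi_z|\big).
\end{equation}
Indeed, the remainder is a linear combination of $W_z$ and $\nabla W_z$, with coefficients $O(|\xi-\zeta|)$. It vanishes for $W=e^{-z}\vp_\zeta$, since then $W^\xi=e^{-z}\vp_\xi$. We conclude by \eqref{tail} and \eqref{deriv}.

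Now let $Y$ be a slow variable, either $y\in\R^N$ or $(s,y)\in\R\times\R^N$. We write $\DD=\nabla_x+\nabla_y$, so that $\Delta_x[V(x-y,x)]=(\DD^2V)(x-y,x)$. From here on $R$ is large and $\kappa=1/R$. In the next lemma, $w$ may be any positive weight whose logarithm is Lipschitz.

\begin{lem}[Gluing]\label{lem:glue}
Let $\Psi(Y)$ have a bounded, $C\kappa$-Lipschitz gradient, and put $\xi(Y)=\nabla_y\Psi(Y)$. Let $\Phi_Y(z,x)$ be $C^2$ functions on the cylinder, such that
\[
|\partial_z\Phi_Y|+|\nabla\partial_z\Phi_Y|\le Cw,\qquad|\Phi_Y-\Phi_{Y'}|+|\nabla(\Phi_Y-\Phi_{Y'})|\le C\kappa|Y-Y'|\,w .
\]
With a standard mollifier $\varrho$ supported in $B_1$, define
\[
V(Y,x)=\int\varrho(Y-Y')\,\Phi_{Y'}(z',x)\,dY',\qquad z'=\Psi(Y')+\nabla\Psi(Y')\cdot(Y-Y').
\]
Then $z'=z+O(\kappa)$, where $z=\Psi(Y)$. Up to errors $O(\kappa w(z))$, we have
\begin{gather*}
V=\Phi_Y(z,x),\qquad\nabla_YV=\partial_z\Phi_Y(z,x)\nabla\Psi(Y),\\
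\DD^2V+f(x,V)=\int\varrho(Y-Y')\big[D_{\xi(Y')}^2\Phi_{Y'}+f(\cdot,\Phi_{Y'})\big](z',x)\,dY'.
\end{gather*}
\end{lem}

\begin{proof}
For fixed $Y'$, the function $F_{Y'}(Y,x)=\Phi_{Y'}(z',x)$ satisfies $\DD^2F_{Y'}=D^2_{\xi(Y')}\Phi_{Y'}$. As $Y'$ ranges over $B_1(Y)$, the values of $F_{Y'}$ and of its first derivatives at $(Y,x)$ vary by $O(\kappa w)$. The derivatives of $\varrho$ have zero mean, so all terms containing them are $O(\kappa w)$. Since $f$ is Lipschitz, $f(x,V)=f(x,F_{Y'})+O(\kappa w)$.
\end{proof}

\section{Estimate of the layers from below}\label{s:below}

\subsection{A spherical barrier}

For $n\in\Sph$ we set
\[
\xi_n=\Lambda(n)n,\qquad b_n=\min\{b_0,\mu(\xi_n)/c_0\},\qquad\ell(n)=(1-b_n)\Lambda(n),\qquad W_n=W_{\xi_n,b_n}.
\]
The function $\ell$ is Lipschitz, and $(W_n)$ is a regular family with slopes $\zeta_n=\ell(n)n$. If $b_n>0$, then $n$ is pulled. Hence \eqref{kH} and \eqref{flat1} give
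\begin{gather}
k(\lambda n)\ge H(\lambda n)\quad\text{for all }\lambda\ge\ell(n),\label{steep}\\
D_{\zeta_n}^2W_n+f(x,W_n)\ge H(\zeta_n)|\partial_zW_n|\quad\text{unless $b_n=b_0$ and $\tfrac12<W_n<\tfrac34$}.\label{Wn}
\end{gather}

We need a phase whose gradient equals $\zeta_n$ on the unit sphere and stays in the range \eqref{steep} elsewhere. The data $\psi_0(n)=0$, $\nabla\psi_0(n)=\zeta_n$ on $\Sph$ satisfy the hypotheses of Whitney's $C^{1,1}$ extension theorem \cite[Chapter VI]{Ste}, because $\zeta_n$ is Lipschitz and $\zeta_n\cdot(n'-n)=O(|n'-n|^2)$. Let $\psi_0$ be an extension. For $1/4\le|y|\le3$ put
\[
\psi(y)=\psi_0(y)+Kd|d|,\qquad d=|y|-1,\quad n=y/|y|.
\]
A similar correction appears in the test functions for Neumann problems in \cite{Bar}. We have $\nabla\psi=(\ell(n)+2K|d|)n+O(|d|)$, with a remainder independent of $K$. For a large fixed $K$, it follows that $\psi/d$ lies between two positive constants, and that
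\begin{equation}\label{gradpsi}
|\nabla\psi|\ge\ell(\nabla\psi/|\nabla\psi|)+K|d| .
\end{equation}

Apply Lemma \ref{lem:glue} with $\Psi(y)=R\psi(y/R)$ and $\Phi_y=W_n^{\xi}$, where $n=y/|y|$ and $\xi=\nabla\Psi(y)$. This defines $V$ for $R/2\le|y|\le2R$. We put
\[
\underline V=V-e^{-KR/2},\qquad z=\Psi(y).
\]
Call $(y,x)$ \emph{exceptional} if $b_n\ge b_0/2$ and $1/3\le\underline V(y,x)\le4/5$.

\begin{lem}[The lower barrier]\label{lem:lower}
For large $R$ we have $\underline V<0$ on $\{|y|=2R\}$. At nonexceptional points where $\underline V\ge0$,
\begin{equation}\label{lowerineq}
\DD^2\underline V+f(x,\underline V)\ge H(-\nabla_y\underline V)-C\kappa w(z).
\end{equation}
Moreover, for each $Z$ and all large $R$, we have $H(-\nabla_y\underline V)\ge c_Zw(z)$ where $z\ge-Z$.
\end{lem}

\begin{proof}
Since $|\xi-\zeta_n|\le C\kappa|z|$, the remainder in \eqref{slope} is $O(\kappa w)$. For $z$ larger than a constant, \eqref{flat2} gives
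\[
D_\xi^2\Phi_y+f(x,\Phi_y)\ge k(\xi)|\partial_z\Phi_y|-C\kappa w,
\]
and $k(\xi)\ge H(\xi)$ by \eqref{steep} and \eqref{gradpsi}. For the other values of $z$ we have $|\xi-\zeta_n||\partial_z\Phi_y|\le C\kappa w$. Then \eqref{Wn} gives the same inequality with $H(\xi)$ in place of $k(\xi)$. By Lemma \ref{lem:glue}, the function $V$ satisfies \eqref{lowerineq} at nonexceptional points. The last assertion follows from \eqref{deriv}.

Subtracting the constant costs at most $L_fe^{-KR/2}$. If $|y|\le3R/2$, then $z\le KR/3$, and this cost is $O(\kappa w)$. If $|y|\ge3R/2$ and $\underline V\ge0$, the cost is at most $L_fV\le2L_f|\partial_z\Phi_y|$. There $|\xi|\ge K/2$, so for $K$ large it is covered by $k(\xi)-H(\xi)\ge|\xi|^2-c_+|\xi|$. Finally $z\ge2KR/3$ on $\{|y|=2R\}$, so $\underline V<0$ there.
\end{proof}

\subsection{Sliding the barrier along the limit motion}

Let $A$ be compact and $T=T_A$. Following the idea of Fife and McLeod \cite{FM}, we combine a small loss in amplitude with a small loss in speed. Put $\gamma_1=c_-/8$ and
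\[
\theta(t)=M\kappa+\theta_0e^{-\gamma_1^2t},\qquad s(t)=t-M'\int_0^t\theta,\qquad G_t=\{T\le s(t)\}.
\]
We will choose $M\ge1$, then $M'$, and then $\theta_0$ and $\kappa$ so small that $s'\ge1/2$.

Let $Q(t,x)$ be a mollification of $R-\dist(x,G_t)$, over $(t,t+1)$ in time and over a ball of large fixed radius in space. By (T1),
\[
|Q-R+\dist(x,G_t)|\le C,\quad|\nabla Q|\le1,\quad|\Delta Q|\le\gamma_1,\quad Q_t\ge0,\quad Q_t\ge4\gamma_1\ \text{ where }Q\le R/2 .
\]
Let $j$ be smooth and nondecreasing, zero on $(-\infty,0]$, with $j(Q)=e^{\gamma_1Q}$ for $Q\ge1$. The function $J=\theta(t)j(Q)$ satisfies
\begin{equation}\label{J}
J_t-\Delta J\ge\gamma_1^2J\qquad\text{where }1\le Q\le R/2 .
\end{equation}

\begin{prop}[Comparison from below]\label{prop:below}
There are $M,M',\theta_0,\eta_1,R_1>0$, depending only on $f$, with the following property. Let $R\ge R_1$, and let $u$ be a solution of \eqref{eq}, continuous on $[0,\infty)\times\R^N$, with $0<u\le1$ and $u(0,\cdot)\ge1-\eta_1$ on $A+\overline B_{2R}$. Then
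\begin{equation}\label{claimbelow}
u(t,x)+J(t,x)>\underline V(x-y,x)\qquad\text{for }t\ge0,\ y\in G_t,\ R/2\le|x-y|\le2R .
\end{equation}
\end{prop}

\begin{proof}
Write $z=\Psi(x-y)$. Since $|x-y|\ge\dist(x,G_t)$, we always have
\begin{equation}\label{zQ}
z\ge-C(1+Q^+).
\end{equation}
Choose $\eta_1<1/5$ so small, depending on $\theta_0$, that $\underline V\ge1-\eta_1$ implies $\theta_0j(Q)>1$. Then \eqref{claimbelow} holds at $t=0$. It also holds for $|x-y|=2R$, and wherever $J\ge1$.

If \eqref{claimbelow} fails, there is a first contact $(t,x,y)$, with $t>0$. There $J<1$, so $Q\le C\log R$ and $R/2<|x-y|<2R$. The value $\underline V(x-y,x)$ is at least the one obtained from the point of $G_t$ nearest to $x$. Therefore
\begin{equation}\label{near}
\underline V\ge c\ \text{ if }Q\ge0,\qquad\underline V\to1\ \text{ uniformly as }Q\to\infty .
\end{equation}

\emph{Nonexceptional contact.} Let $F=u+J-\underline V(x-y,x)$ and $P=-(\nabla_y\underline V)(x-y,x)$. We have $\Delta_xF\ge0$, and Lemma \ref{lem:contact} gives $F_t\le s'(t)H(P)$. Together with \eqref{lowerineq}, this yields
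\begin{equation}\label{contactineq}
M'\theta H(P)+J_t-\Delta J\le C\kappa w(z)+f(x,\underline V)-f(x,\underline V-J).
\end{equation}
There is a constant $Q_0\ge1$ such that the last difference is at most $\gamma_1^2J/2$ when $Q\ge Q_0$. Indeed, it is nonpositive if $\underline V-J>1-\rho$. Otherwise $J\ge\rho/2$, while the difference is at most $L_f(1-\underline V)$, which is small by \eqref{near}. Also $w(z)\le Ce^{\gamma_1Q}$ by \eqref{zQ}. For $M$ large, \eqref{contactineq} thus contradicts \eqref{J} when $Q\ge Q_0$.

If $Q\le Q_0$, then $z\ge-C$ and $H(P)\ge cw(z)$. The terms involving $J$ vanish if $Q\le0$. If $Q>0$, then $w(z)\ge c$ by \eqref{near}, so these terms cost at most $C\theta w(z)$. Hence \eqref{contactineq} gives $cM'\theta w\le C\theta w$, which is false for $M'$ large.

\emph{Exceptional contact.} Suppose that this occurs along a sequence $R\to\infty$, where $A$ and $u$ may vary. Then $z$ is bounded, so $|x-y|=R+O(1)$, and $Q$ is bounded by \eqref{near}. The contact times tend to infinity. Otherwise, comparison with the heat equation would give $u(t,x)\ge1-\eta_1-o(1)>4/5$ along a subsequence. Consequently $J\to0$ and $s'\to1$ within bounded distance of the contact.

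Translate time by $t$, and space by a lattice vector close to $x$. Along a subsequence, the solutions tend to an entire solution $u_\infty$, and the contact points tend to $(0,x_0)$, with $u_\infty(0,x_0)\le4/5$. The directions of $x-y$ tend to some $n$ with $b_n>0$. The functions $T(y+\cdot)-s(t)$ tend to a solution $T_\infty$ of $H(\nabla T_\infty)=1$ in $\R^N$, with $T_\infty(0)\le0$. For some $z_0$, we obtain
\[
u_\infty(t',x')\ge W_n(z_0+\zeta_n\cdot(x'-y'),x')\qquad\text{whenever }T_\infty(y')\le t'\le0 .
\]
Comparison with half-spaces shows that $\sup\{y'\cdot n:T_\infty(y')\le t'\}\ge c^*(n)t'$. Writing $\zeta=\zeta_n$, we deduce
\begin{equation}\label{past}
u_\infty(t',x')\ge W_n(z_0+\zeta\cdot x'-H(\zeta)t',x')\qquad(t'\le0).
\end{equation}

The direction $n$ is pulled and $|\zeta|<\lambda^*(n)$. Thus $k(\zeta)>H(\zeta)$, and $k((1+\gamma')\zeta)<(1+\gamma')k(\zeta)$ for some $\gamma'\in(0,\gamma)$. For $B$ large, the function
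\[
\underline U(z,x)=\big(e^{-z}\vp_\zeta(x)-Be^{-(1+\gamma')z}\vp_{(1+\gamma')\zeta}(x)\big)^+
\]
lies below $W_n$, and $\underline U(\zeta\cdot x-k(\zeta)t,x)$ is a subsolution of \eqref{eq}. We compare from time $-\tau$, using \eqref{past} and the monotonicity of $W_n$. For $-\tau\le t'\le0$ this gives $u_\infty(t',x')\ge\underline U(z',x')$ whenever
\[
z'\ge z_0+\zeta\cdot x'-k(\zeta)t'-(k(\zeta)-H(\zeta))\tau .
\]
Letting $\tau\to\infty$, we find that $u_\infty$ has a positive lower bound on $\{t'\le0\}$. By Theorem \ref{th:known} $(iii)$, $u_\infty\equiv1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} $(i)$]
Fix $x$. By (T4) we may assume that $A$ is compact. Let $R=\max\{R_2,\sqrt{T(x)}\}$, with $R_2\ge R_1$ a large constant. By Theorem \ref{th:known} $(iii)$, we have $u\ge1-\min\{\eta,\eta_1\}$ on $A+\overline B_{2R}$ for all times $t\ge C_1R$. This settles the case $\dist(x,A)\le2R$.

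Otherwise we apply Proposition \ref{prop:below} to $u(C_1R+\cdot,\cdot)$. Choose $t$ with $\dist(x,G_t)=R-C_2$, and let $y\in G_t$ be nearest to $x$. If the constant $C_2$ is large, then $\underline V(x'-y,x')\ge3/4$ for $x'\in B_{R_{1/2}}(x)$. Since $t\ge R/c_+$, we have $J\le1/4$ on this ball if $R_2$ is large. Thus $u(C_1R+t,\cdot)\ge1/2$ there, and $u(t',x)\ge1-\eta$ for all $t'\ge C_1R+t+C$. Finally $t/2\le s(t)<T(x)$, so
\[
t\le T(x)+C(\kappa T(x)+1)\le T(x)+CR.\qedhere
\]
\end{proof}

\section{Estimate of the layers from above}\label{s:above}

Because $0$ is unstable, an upper barrier cannot be truncated. We construct it on the whole space, from a concave phase whose gradient never leaves the set where exponentials are supersolutions.

\subsection{A global barrier}

Let $\omega_0=\min_nk(\xi_n)$. Put $\lambda_0=\min\lambda^*$ if $r\not\equiv0$, and $\lambda_0=\sqrt{\omega_0}$ otherwise. In both cases $0<\lambda_0\le\min\Lambda$. Let $\bar\omega$ be a large constant, and take $\bar\lambda=\sqrt{\bar\omega}$ in the definition of $\Xi$. Let $\bar w$ be smooth, with $\bar w'<0$, equal to $e^{-z}$ for $z\ge1$ and to $e^{-z/2}$ for $z\le-1$.

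We first extend the family $U_\xi$ to all $|\xi|\le\bar\lambda$. For $\xi=\lambda n$ with $\lambda_0/2\le\lambda\le\Lambda(n)$, put
\[
S=\chi(z)\big(z+\log(\vp_{\xi_n}/\vp_\xi)\big)+(1-\chi(z))\frac{\Lambda(n)}\lambda z .
\]
Here $\chi$ is smooth and rises from $0$ on $(-\infty,-Z_3]$ to $1$ on $[0,\infty)$, so slowly that $S_z\ge1/2$. This is possible because $\chi'(z)(1-\Lambda(n)/\lambda)z\ge0$. Let $p(\lambda)\in[0,1]$ be Lipschitz, equal to $1$ for $\lambda\le\lambda_0/2$ and to $0$ for $\lambda\ge\lambda_0$. For $0\le\lambda\le\Lambda(n)$ define
\[
U_\xi(z,x)=(1-p)\,U_{\xi_n}(S,x)+p\,\bar w(z)\vp_\xi(x).
\]
The extended family satisfies \eqref{lip} with the weight $\bar w$. Put $m=-\partial_zU_\xi$ and $\mathcal E=D_\xi^2U_\xi+f(x,U_\xi)$. Then $0<m\le C\bar w$, $|\nabla m|\le C\bar w$, and $m\ge c_Z\bar w$ for $z\ge-Z$. Moreover:
\begin{enumerate}[(a)]
\item $\mathcal E\le k(\xi)m$ if $\xi\in\Xi$;
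\item $\mathcal E\le H(\xi)m$ if $\xi\notin\Xi$, $|\xi|\ge\lambda_0$ and $z\le-Z_3$;
\item $\mathcal E\le k(\xi)m+Ce^{-\gamma z}\bar w$ if $z\ge1$;
\item $\mathcal E\le C_3m$ if $\xi\notin\Xi$, with $C_3$ independent of $\bar\omega$.
\end{enumerate}
Items (a) and (b) follow from \eqref{front}, and (c) from \eqref{slope}. For (d), the bound holds for $U_{\xi_n}(S,x)$ by \eqref{front} and \eqref{deriv}. The convex combination adds $O(p\bar w)$, and $m\ge cp\bar w$. Only the fronts $U_{\xi_n}$ enter this estimate, which explains why $C_3$ does not depend on $\bar\omega$. We fix $\bar\omega>\max\{C_3,k(0),\max_nk(\xi_n)\}$.

Consider the compact convex set $\mathcal K=\{(\omega,\xi):\max\{k(\xi),\omega_0\}\le\omega\le\bar\omega\}$, and the phase
\[
\Psi(s,y)=\min_{(\omega,\xi)\in\mathcal K}\Big\{\xi\cdot y-\omega s+R\Big(C_4+\frac{\omega^2+|\xi|^2}2\Big)\Big\},\qquad C_4=1+\max_{\mathcal K}\frac{\omega^2+|\xi|^2}2 .
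\]
The minimizer $(\omega,\xi)$ is the projection of $\kappa(s,-y)$ on $\mathcal K$. Hence $\nabla\Psi=(-\omega,\xi)$ is $\kappa$-Lipschitz. Under a dilation of the minimizer, the expression in braces has derivative at most $\Psi-R$. If $\Psi<R$, such dilations must therefore leave $\mathcal K$. This gives
\begin{equation}\label{ray}
\Psi<R\ \Longrightarrow\ \omega=\bar\omega,\quad\text{or}\quad\omega=k(\xi)\text{ and }a(\xi)\ge0 .
\end{equation}
In the second case $|\xi|\ge\lambda_0$.

Let $\overline V(s,y,x)$ be given by Lemma \ref{lem:glue}, with this phase, the weight $\bar w$, and
\[
\Phi_Y=U_{\xi(Y)}+M\kappa\bar w .
\]

\begin{lem}[The upper barrier]\label{lem:upper}
There are $M,M'$ such that, with $\delta=M'\kappa$ and $R$ large, $\overline V_s>0$ everywhere, and
\[
H(-\nabla_y\overline V)\le(1-\delta)\overline V_s\ \Longrightarrow\ \DD^2\overline V+f(x,\overline V)<(1+\delta)\overline V_s .
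\]
\end{lem}

\begin{proof}
We keep $M\kappa,\delta\le1$, so that the constants $C$ do not depend on $M$ or $M'$. Let $(\omega,\xi)$, $m$ and $\mathcal E$ be evaluated at any one of the points $Y'$, $z'$ in the integral defining $\overline V$. Put $\bar m=m+M\kappa|\bar w'|$. Then
\[
\overline V_s=\omega\bar m+O(\kappa\bar w),\qquad H(-\nabla_y\overline V)=H(\xi)\bar m+O(\kappa\bar w).
\]
In particular $\overline V_s>0$ for $M$ large, and the hypothesis gives
\begin{equation}\label{hypV}
(H(\xi)-\omega+\delta\omega)\,\bar m\le C\kappa\bar w .
\end{equation}

We claim that $\mathcal E\le\omega m+C\kappa\bar w$. This follows from (c) if $z'\ge R/2$, from (a) if $\xi\in\Xi$, and otherwise from (d) if $\omega=\bar\omega$. In the remaining case, \eqref{ray} and \eqref{kH} give $|\xi|\ge\lambda_0$ and $H(\xi)>k(\xi)=\omega$. For $M'$ large, \eqref{hypV} then excludes $z'\ge-Z_3$. For $z'\le-Z_3$ the claim follows from (b) and \eqref{hypV}.

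Consequently $\Phi=\Phi_{Y'}$ satisfies
\[
D_\xi^2\Phi+f(x,\Phi)-\omega\bar m\le C\kappa\bar w+M\kappa\big(|\xi|^2\bar w''+\omega\bar w'\big)+f(x,\Phi)-f(x,U_\xi).
\]
Choose $Z\ge2$ such that all $U_\xi$ exceed $1-\rho$ on $\{z\le1-Z\}$. If $\Psi\le-Z$, the last difference is nonpositive, and $|\xi|^2\le\omega$ bounds the right-hand side by $(C-M\omega_0/4)\kappa\bar w$. For $M$ large, this absorbs the errors of Lemma \ref{lem:glue}. If $\Psi\ge-Z$, the right-hand side is at most $C(1+M)\kappa\bar w$, whereas $\delta\overline V_s\ge cM'\kappa\bar w$. We conclude by taking $M'$ large.
\end{proof}

\subsection{Comparison with the solution}

\begin{proof}[Proof of Theorem \ref{th:main} $(ii)$]
Assume first that $A$ is compact, and write $T=T_A$. We show that, for a large constant $C_5$ and all $t>0$ and $x,y\in\R^N$,
\begin{equation}\label{claimabove}
u(t,x)<\overline V(s,x-y,x),\qquad s=(1+\delta)t-(1-\delta)T(y)+C_5R .
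\end{equation}

Let $x_A\in A$ be nearest to $x$. Since $H(\nabla T)\le1$, there is $n$ with $n\cdot(y-x_A)\ge c^*(n)T(y)$. We test the minimum defining $\Psi$ with $(k(\xi_n),\xi_n)$, and with $(\bar\omega,0)$. For $C_5$ large this gives
\[
\Psi(s,x-y)\le C\dist(x,A)-\omega_0\delta T(y)-R,\qquad\Psi(s,x-y)\le-R\ \text{ if }y\in A .
\]
Now $\overline V>1$ where $\Psi\le-R/2$, and $\overline V\ge ce^{-\Psi^+}$ everywhere. On the other hand, $u\le Ce^{L_ft}e^{-\dist(x,A)^2/8t}$. Thus \eqref{claimabove} holds for small $t$. On bounded time intervals it also holds for large $|x|+|y|$, and for $y\in A$.

If it fails, there is a first contact $(t,x,y)$, with $t>0$ and $y\notin A$. The point $y$ minimizes the right-hand side of \eqref{claimabove}. Since $\overline V_s>0$, the implicit function theorem provides a $C^1$ function touching $T$ from above at $y$, with gradient $-\nabla_y\overline V/((1-\delta)\overline V_s)$. So $H(-\nabla_y\overline V)\le(1-\delta)\overline V_s$. The contact in $(t,x)$ gives $(1+\delta)\overline V_s\le\DD^2\overline V+f(x,\overline V)$. This contradicts Lemma \ref{lem:upper}.

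Take $y=x$ and $R=\max\{R_3,\sqrt{T(x)}\}$ in \eqref{claimabove}, with $R_3$ a large constant. For $t\le T(x)$ we have $s\le t-T(x)+CR$. Since $\Psi(s,0)\ge\omega_0|s|$ for $s\le0$, we obtain
\[
u(t,x)\le Ce^{-\omega_0(T(x)-t-CR)}\qquad\text{for }t\le T(x)-CR,
\]
which is the desired estimate.

For general $A$, restrict $A$ and $g$ to $\overline B_{C_6T(x)}(x)$, with $C_6$ large. By (T4) this does not change $T(x)$. By the heat kernel bound it changes $u(t,x)$ by at most $Ce^{-T(x)}$ for $t\le T(x)$. This suffices, since the statement is empty unless $T(x)$ is large.
\end{proof}

\section{Optimality of the exponent}\label{s:opt}

Where $H$ is nearly affine, the limit motion merely translates a small corner, whereas diffusion rounds it. We construct media in which $H$ is affine to any prescribed order at one point.

Let $N=2$ for now, and let $f(x_1,u)$ be smooth on $\R\times\R$ and $2\pi$-periodic in $x_1$. Fronts $U(x_1+qx_2-ht,x_1)$ solve
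\begin{equation}\label{layer}
(\partial_z+\partial_{x_1})^2U+q^2U_{zz}+hU_z+f(x_1,U)=0,
\end{equation}
which is uniformly elliptic for $q\ne0$.

\subsection{The linearized operator}

Suppose that $\partial_uf(\cdot,0)=0$ and $\partial_uf(\cdot,1)=-1$. Let $U$ be a front with $q\neq0$ and $U_z<0$, decaying exponentially at $+\infty$. Let $\MM$ be the linearization of \eqref{layer} at $U$. Put $\lambda_+=h/(1+q^2)$, and let $\lambda_->0$ solve $(1+q^2)\lambda_-^2+h\lambda_-=1$.

Near $\pm\infty$, the function $e^{-\lambda|z|}$ is a strict supersolution of $\MM$ for $0<\lambda<\lambda_\pm$, and a strict subsolution for $\lambda>\lambda_\pm$. Hence the maximum principle holds in both ends, for bounded functions decaying exponentially at $+\infty$, and
\begin{equation}\label{rates}
|U_z|=e^{-(\lambda_\pm+o(1))|z|}\qquad\text{as }z\to\pm\infty .
\end{equation}
Let $0<\gamma<\lambda_+$, and let $\varpi>0$ be smooth, equal to $1$ for $z\le0$ and to $e^{-\gamma z}$ for $z\ge1$.

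\begin{lem}[Solvability]\label{lem:fred}
If $W\in C^2$, $W=O(\varpi)$ and $\MM W\ge0$, then $W\in\R U_z$. The map $(W,d)\mapsto\MM W+dU_z$ from $\varpi C^{2,\alpha}\times\R$ to $\varpi C^\alpha$ is onto, with kernel $\R U_z\times\{0\}$.
\end{lem}

\begin{proof}
Let $s$ be minimal such that $W\le s|U_z|$ on a large slab. The inequality extends to both ends, and the strong maximum principle turns it into an equality. Next, $\MM\varpi\le-c\varpi$ outside a compact set. So $\MM$ becomes invertible after subtracting a compactly supported potential, and is Fredholm of index zero. By the first assertion its kernel is $\R U_z$, and $U_z$ is not in its range.
\end{proof}

By the implicit function theorem, $(U,h)$ continues smoothly in $q$ and in any parameters of $f$, under the normalization $U(0,0)=1/2$. For the perturbations used below, $0$ and $1$ remain steady states with the same linearizations. The maximum principle then shows that the continued solutions are fronts with $U_z<0$.

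If $f$ is monostable, such a front has minimal speed, that is, $h=H(1,q)$. Indeed $r\equiv0$, so $\Lambda=c^*$. By \eqref{rates}, the decay rate of $U$ in the variable $x\cdot n$ equals its speed. If this exceeded $c^*(n)$, then $U$ moved at speed $c^*(n)$ would be a strict subsolution steeper than $U_{\Lambda(n)n}$. This was excluded in the proof of Corollary \ref{cor:Lambda}.

\subsection{A Hamiltonian with a flat point}

\begin{prop}[Flat points]\label{prop:flatH}
For each integer $K\ge2$ there are a monostable $f$ and a front as above, at some $q_0>0$, such that $h(q)=H(1,q)$ satisfies $h^{(j)}(q_0)=0$ for $2\le j\le K$.
\end{prop}

\begin{proof}
We use slow fronts with a thin reaction zone. A related regime produces the nonconvex speeds of \cite{CLM}.

\emph{Step 1: choice of frequencies.} For $\nu>0$ let
\[
I(\nu)=\Big(\partial_s^j\,\mathrm{Im}\,(s^2+i\nu)^{-1/2}\big|_{s=1}\Big)_{2\le j\le K}\in\R^{K-1}.
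\]
We have $\int_0^\infty I=0$, since $\partial_s^j(s^2+i\nu)^{1/2}$ vanishes at $\nu=0$ and at $\nu=\infty$ for $j\ge2$. The components of $I$ are linearly independent, since their analytic continuations have singularities of different orders at $\nu=i$. Hence no nonzero linear form is nonnegative on all the $I(\nu)$, and the convex cone they generate is $\R^{K-1}$. Finitely many distinct rational values $\nu_l$ suffice. There is thus an affine map $p\mapsto(A_l(p))_l$, with positive components on the closed unit ball of $\R^{K-1}$, such that
\begin{equation}\label{span}
\sum_lA_l(p)I(\nu_l)=p .
\end{equation}
Choose $s_0>0$ such that all $m_l=1/(s_0^2\nu_l)$ are integers.

\emph{Step 2: an ignition medium.} Let $g_0$ be smooth, with $g_0(V)=V$ for $V\le1/2$, $g_0>0$ on $(0,2)$, $g_0=0$ on $[2,\infty)$, and $\int_0^2g_0=1/2$. Let $V_0$ be the increasing solution of $V_0''=g_0(V_0)$ with $V_0(-\infty)=0$ and $V_0(z)=z+4$ for $z\ge-2$. Let $g_1\in C_c^\infty(1/2,2)$ be nonnegative and nonzero. For a trigonometric polynomial $b$ with frequencies $\pm m_l$, set
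\[
\tilde b(\tau)=\int b(z+\tau)g_1(V_0(z))V_0'(z)\,dz .
\]
We take the support of $g_1$ so small that $b\mapsto\tilde b$ is invertible. For small $\delta>0$,
\[
f(x_1,u)=\delta^2\big(g_0+\delta b(x_1)g_1\big)\Big(\frac{1-u}{\delta^2}\Big)
\]
is of ignition type. We put $q=\delta s$ with $s$ near $s_0$, $h=\delta^2\varsigma$ with $\varsigma=1+\delta\Sigma$, and $U=1-\delta^2V(z,\tau)$ with $\tau=x_1-z\in\R/2\pi\mathbb Z$. Equation \eqref{layer} becomes
\begin{equation}\label{Veq}
V_{zz}+\delta^2\mathcal AV=g_0(V)+\delta b(z+\tau)g_1(V),\qquad\mathcal A=s^2(\partial_\tau-\partial_z)^2-\varsigma(\partial_\tau-\partial_z),
\end{equation}
with limits $0$ at $-\infty$ and $\delta^{-2}$ at $+\infty$.

We seek $V\ge2$ on $\{z\ge0\}$, where the equation is then linear. For $m\ne0$ its decaying modes are $e^{im\tau-\delta n_mz}$, where
\[
n_m^2+s^2(im+\delta n_m)^2-\varsigma(im+\delta n_m)=0,\qquad n_m=\sqrt{s^2m^2+im}+O(\delta|m|).
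\]
We have $\mathrm{Re}\,n_m\ge c|m|$, and $n_m/|m|$ is smooth in $(s,\varsigma)$, uniformly in $m$ and $\delta$. Denoting Fourier coefficients by hats, we may restrict \eqref{Veq} to $\{z\le0\}$, with the conditions
\[
\widehat V_m'=-\delta n_m\widehat V_m\ \ (m\ne0),\qquad(1+\delta^2s^2)\widehat V_0'=\varsigma(1-\delta^2\widehat V_0)\qquad\text{at }z=0 .
\]

Write $V=V_0(z-y(\tau))+\delta W$. We require that $y$ have only frequencies $0<|m|\le1/\delta$, and that $\widehat W_m(0)=0$ for $|m|\le1/\delta$. The problem for $(y,W,\Sigma)$ reads
\begin{equation}\label{system}
\begin{cases}
W_{zz}+\delta^2\mathcal AW-W\displaystyle\int_0^1g_0'\big(V_0(z-y)+\theta\delta W\big)d\theta+\delta\mathcal A[V_0(z-y)]-b(z+\tau)g_1(V)=0,\\[6pt]
\widehat W_m'(0)+\delta n_m\widehat W_m(0)-n_m\hat y_m=0\qquad(m\ne0),\\[2pt]
(1+\delta^2s^2)\widehat W_0'(0)-(1-4\delta^2)\Sigma+\delta(s^2+4)=0 .
\end{cases}
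\end{equation}
We use the $H^2$ norm for $y$, and
\[
\|W\|^2=\sum_m(1+m^2)\Big(\|\widehat W_m''\|_{L^2}^2+(1+\delta|m|)^4\|\widehat W_m\|_{L^2}^2\Big).
\]
The first equation is measured in $H^1_\tau(L^2_z)$, and the others in $\ell^2$ with weights $(1+m^2)(1+\delta|m|)$. Smooth functions vanishing at zero act smoothly on $H^1_\tau(H^1_z)$, and this algebra multiplies $H^1_\tau(L^2_z)$. Also $\|\delta y''\|_{H^1}\le\|y\|_{H^2}$. Therefore the left-hand side of \eqref{system} is a smooth map of $(y,W,\Sigma,s,b)$, whose derivatives are locally bounded uniformly in $\delta$.

At $(y,W,\Sigma,b)=0$ its value is $O(\delta)$. Up to an operator of norm $O(\delta)$, its linearization is diagonal in $m$, with first component
\[
\widehat W_m''-\big(g_0'(V_0)+\delta^2s^2m^2\big)\widehat W_m+\delta s^2m^2\hat y_mV_0' .
\]
We check that it is uniformly invertible. Call $F_m$ and $B_m$ the interior and boundary data. The operator $-\partial_z^2+g_0'(V_0)$ on $(-\infty,0)$ annihilates $V_0'>0$, and $V_0''(0)=0$. So it is nonnegative with the Neumann condition, and positive definite with the Dirichlet condition. This settles $m=0$, where the boundary equation determines $\Sigma$. For $|m|>1/\delta$ we have a Robin problem with $\mathrm{Re}\,n_m>0$. Its form dominates $c(\|\widehat W_m'\|^2+\delta^2m^2\|\widehat W_m\|^2)$, which gives the required bound.

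For $0<|m|\le1/\delta$, let $e_m>0$ be the decaying solution of $e''=(g_0'(V_0)+\delta^2s^2m^2)e$ with $e_m(0)=1$. Multiplication by $e_m$ gives
\[
\Big(n_m+\delta s^2m^2\int e_mV_0'\Big)\hat y_m=\int e_mF_m-B_m .
\]
The real part of the bracket is at least $c|m|$. This bounds $|m\hat y_m|$, hence $\delta m^2|\hat y_m|$, and then $\widehat W_m$ through the Dirichlet problem.

The implicit function theorem now gives a solution of size $O(\delta+|b|)$, for $\delta$ and $b$ small. It is smooth in $(s,b)$, with derivatives bounded uniformly in $\delta$. Its extension to $z\ge0$ satisfies $V\ge2$ there, and $0<V<\delta^{-2}$ everywhere, by the maximum principle. We have thus obtained the ignition front of Theorem \ref{th:known} $(ii)$.

\emph{Step 3: expansion of the speed.} Any weak limit as $\delta\to0$ satisfies
\[
W_{zz}-g_0'(V_0(z-y))W=b(z+\tau)g_1(V_0(z-y)),\qquad W(0,\cdot)=0,\qquad W_z(0,\cdot)=\Sigma+\mathcal Ny,
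\]
where $\mathcal N$ is the Fourier multiplier $\sqrt{s^2m^2+im}$. Multiplying by $V_0'(z-y)$ and integrating in $z$, we find
\[
\Sigma+\mathcal Ny=\tilde b(\tau+y(\tau)).
\]
This equation has a unique small solution $(y,\Sigma_0)$ with $y$ of zero mean, and it is smooth in $(s,b)$. By the uniform bounds, $\Sigma\to\Sigma_0$ in $C^K$ as $\delta\to0$.

Take $\tilde b=2t\sum_l\sqrt{A_l(p)}\cos(m_l\tau)$, with $t>0$ small. Then $y=\mathcal N^{-1}\tilde b+O(t^2)$, and $\Sigma_0$ is the mean of $\tilde b'\,\mathcal N^{-1}\tilde b$ up to $O(t^3)$. Hence, in $C^K$ with respect to $s$,
\[
\Sigma_0=2t^2\sum_lA_l(p)\,\mathrm{Im}\,(s^2+i/m_l)^{-1/2}+O(t^3).
\]
Put $q_0=\delta s_0$. By \eqref{span}, if $t$ and then $\delta$ are small, the continuous map
\begin{equation}\label{jets}
p\mapsto\frac{s_0}{2t^2\delta^3}\Big(q_0^jh^{(j)}(q_0)\Big)_{2\le j\le K}
\end{equation}
is within $1/2$ of the identity on the closed unit ball.

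\emph{Step 4: the monostable medium.} Fix $t$ and $\delta$, and add $\nu u^2(1-u)^2$ to $f$, with $\nu>0$ small. The new nonlinearity satisfies Assumption \ref{hyp}. By Lemma \ref{lem:fred} and the discussion after it, the fronts persist and their speed is $H(1,q)$. The map \eqref{jets} remains continuous and within $3/4$ of the identity. By Brouwer's theorem it has a zero.
\end{proof}

\subsection{The diffusive delay}

\begin{proof}[Proof of Theorem \ref{th:opt}]
Choose $K\ge2$ with $1/2+1/(2K)<\vartheta$. Take $f$, $q_0$ and the fronts $U(z,x_1;q)$ from Proposition \ref{prop:flatH}. We write $h_0=h(q_0)$ and $h_1=h'(q_0)$, and take $\gamma<\lambda_+/2$ in the weight $\varpi$.

\emph{Step 1: the initial set.} Let
\[
\Omega_0=\{x\in B_1:x_1+q_0x_2+|x_2|^{1+1/K}<0\},\qquad x_0=t_0(h_0-q_0h_1,\,h_1).
\]
The support function of the convex set $\Omega_0$ is at least $c|q-q_0|^{K+1}$ at $(1,q)$, for $q$ near $q_0$. It is positive in every direction other than that of $(1,q_0)$. Moreover
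\[
(1,q)\cdot x_0-t_0h(q)=t_0\big(h_0+h_1(q-q_0)-h(q)\big)\le Ct_0|q-q_0|^{K+1}.
\]
By (T3), $T_{\overline\Omega_0}(x_0)\le t_0$ if $t_0>0$ is small.

\emph{Step 2: the transverse diffusivity is positive.} At $q=q_0$ put $G=U_z+2qU_{zq}+h_1U_q$. Lemma \ref{lem:fred}, applied with the exponent $2\gamma$, gives $U_2\in\varpi^2C^{2,\alpha}$ and $D_0\in\R$ such that
\[
\MM U_2+G=D_0U_z .
\]
Differentiating \eqref{layer} gives $\MM U_q=-2qU_{zz}-h_1U_z$. With $X=U_q/U_z$, a direct computation then yields
\[
\MM\big(\tfrac12X^2U_z\big)+G=\Gamma U_z,\qquad\Gamma=(X_z+X_{x_1})^2+(1+qX_z)^2 .
\]
The function $\Gamma$ is not identically zero, because $X$ is periodic in $x_1$. The exponential barriers give $|U_q|\le e^{-(\lambda_\pm+o(1))|z|}$ at $\pm\infty$, so $X^2U_z=O(\varpi)$ by \eqref{rates}. Since
\[
\MM\big(U_2-\tfrac12X^2U_z\big)=(\Gamma-D_0)|U_z|,
\]
Lemma \ref{lem:fred} implies $D_0>0$.

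\emph{Step 3: a supersolution.} We work with \eqref{eq}. Let $\Theta_t=D_0\Theta_{yy}$ with $\Theta(0,y)=\sqrt{1+y^2}-1$, so that $\Theta(1,0)>0$. Put
\[
t_*=t_0/\ep,\qquad\theta=\theta_0t_*^{-1/(2K)},\qquad\kappa=\theta/\sqrt{t_*}.
\]
With constants $M,\nu,\theta_0,Z$ to be chosen, define
\begin{gather*}
\psi(t,x_2)=q_0x_2-h_0t+\theta\sqrt{t_*}\,\Theta\Big(\frac t{t_*},\frac{x_2-h_1t}{\sqrt{t_*}}\Big)-M\nu\kappa t-Z,\\
\bar u=U(z,x_1;\psi')+\psi''U_2(z,x_1)+\nu\kappa\varpi(z),\qquad z=x_1+\psi,
\end{gather*}
where primes denote $x_2$-derivatives. As $\ep\to0$ we have $\psi'=q_0+O(\theta)$ and $\psi''=O(\kappa)$. The quantities $\psi'_t+h_1\psi''$, $\psi''_t$, $\psi'''$ and $\psi''''$ are $o(\kappa)$. Since $\theta^{K+1}=\theta_0^K\kappa$, the flatness of $h$ gives
\[
\psi_t+h(\psi')=D_0\psi''-M\nu\kappa+O(\theta_0^K\kappa).
\]
Therefore
\begin{align*}
\bar u_t-\Delta\bar u-f(x_1,\bar u)
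&=U_z\big(\psi_t+h(\psi')\big)-\psi''(G+\MM U_2)-\nu\kappa\MM\varpi+o(\kappa)\varpi\\
&=\kappa\Big[\big(M\nu+O(\theta_0^K)\big)|U_z|-\nu\MM\varpi+o(1)\varpi\Big].
\end{align*}
Here $-\MM\varpi\ge c\varpi-C|U_z|$. Fix $M$ large, then $\nu$ with $M\nu<\Theta(1,0)/2$, and then $\theta_0\le t_0^{1/K}$ small. For small $\ep$, the function $\bar u$ is a supersolution. It is positive, because $U_2=o(\varpi)$ at $+\infty$.

Since $\Theta(0,y)\le|y|^{1+1/K}$, we have $z\le-Z$ on $\Omega_0/\ep$ at time $0$. Thus $\bar u(0,\cdot)\ge\frac12\mathbf 1_{\Omega_0/\ep}$ for $Z$ large, and $u^\ep(\ep t,\ep x)\le\bar u(t,x)$.

Finally, $\ep^{\vartheta-1}=o(\theta\sqrt{t_*})$ by the choice of $K$. At $x=x_0/\ep$ and $t=t_*+\ep^{\vartheta-1}$ we get
\[
z=\theta\sqrt{t_*}\,\big(\Theta(1,0)-M\nu+o(1)\big)\to+\infty,
\]
so $\bar u\to0$ there. This proves the theorem for $N=2$.

For $N\ge3$ we keep the same $f$ and $\bar u$, and intersect $\Omega_0\times\R^{N-2}$ with a large ball. By (T4), the arrival time at $(x_0,0)$ is unchanged.
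\end{proof}

\end{document}
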